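# A short proof of Durand's large intersection theorem for heterogeneous ubiquitous systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand proved that the limsup sets attached to a heterogeneous ubiquitous system are sets with large intersection. We give a short, self-contained proof. We show that any cover of the limsup set with finite gauge sum covers Lebesgue-almost every point. This takes one selection of maximal cubes and one nested sequence of balls. The proof works for every gauge function, removes the loss in Durand's gauge, and includes the endpoint. The resulting condition on the gauge is optimal.

## 1. Introduction

### 1.1. Definitions

We follow [D2]. The space $\mathbb R^d$ carries the supremum norm, $|A|$ is the diameter of $A$, and $B(x,r)$ is an open ball. We write $\mathcal L$ for Lebesgue measure and put $\Omega=(0,1)^d$.

Fix an integer $c\ge2$. A *cube* of generation $j\ge0$ is a set $c^{-j}(k+[0,1)^d)$ with $k\in\mathbb Z^d$. Two cubes are either disjoint or nested. The cube of generation $j$ containing $x$ is $\lambda_j(x)$. The concentric triple $3\lambda$ of a cube $\lambda$ is a union of $3^d$ cubes of the same generation. The dilation taking $\lambda$ onto $[0,1)^d$ is $\omega_\lambda$.

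A *gauge* is a function $g$ with $g(0)=0$ such that, for some $\varepsilon\in(0,1]$, $g$ is continuous and nondecreasing on $[0,\varepsilon]$ and $g(r)/r^d$ is positive and nonincreasing on $(0,\varepsilon]$. Let $\varepsilon_g$ be the supremum of these $\varepsilon$. Put
$$
\mathcal M^g_\infty(F)=\inf\Big\{\sum_{P\in\mathcal C}g(|P|):\ \mathcal C\text{ is a cover of }F\text{ by cubes of diameter}<\varepsilon_g\Big\}.
$$
Write $g\prec f$ if $g/f$ tends monotonically to infinity at $0$. For a gauge $f$ and a nonempty open set $V$, the large intersection class $\mathrm G^f(V)$ consists of the $G_\delta$ sets $F$ such that
$$
\mathcal M^g_\infty(F\cap U)=\mathcal M^g_\infty(U)\qquad\text{for all gauges }g\prec f\text{ and all open }U\subseteq V.
$$

Let $\Psi$ be the set of functions $\psi$ with $\psi(0)=0$ such that, near $0$, $\psi$ is continuous and nondecreasing and $r^{-\psi(r)}$ is nonincreasing. Let $\Phi$ consist of those $\varphi\in\Psi$ such that $r^{-\varphi(r)}\to\infty$ at $0$ and, for every $\varepsilon>0$, $r^{\varepsilon-\varphi(r)}$ is increasing near $0$ with limit $0$. For $\beta\in(0,d]$ and $\varphi\in\Phi$, the function $h_{\beta,\varphi}(r)=r^{\beta-\varphi(r)}$ is a gauge.

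Let $(x_i,r_i)_{i\in I}$ be a countably infinite family in $[0,1]^d\times(0,\infty)$ such that, for each $\varepsilon>0$, only finitely many $i$ have $r_i>\varepsilon$. Let $m$ and $\mu$ be finite Borel measures with support $[0,1]^d$. Let $\alpha>0$, let $\psi\in\Psi$, and let $h$ be a gauge. Consider four conditions.

**(i)** For $m$-almost every $x$, there are infinitely many $i$ with $\|x-x_i\|\le r_i/2$.

**(ii)** For $m$-almost every $x$ and all sufficiently large $j$, every cube $\lambda\subseteq3\lambda_j(x)\cap[0,1)^d$ of generation $j$ satisfies $m(\lambda)\le h(|\lambda|)$.

**(iii)** For $m$-almost every $x$ and all sufficiently large $j$, every such cube satisfies $|\lambda|^{\alpha+\psi(|\lambda|)}\le\mu(\lambda)\le|\lambda|^{\alpha-\psi(|\lambda|)}$.

**(iv)** For every cube $\lambda\subseteq[0,1)^d$, the measures $m\circ\omega_\lambda$ and $m|_\lambda$ are mutually absolutely continuous.

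The family is a *heterogeneous ubiquitous system* with respect to $(\mu,\alpha,\beta,\varphi)$ if these conditions hold with $h=h_{\beta,\varphi}$ for some $m$, $\psi$ and $c$.

Given $M\ge1$, let $J$ be the set of $i\in I$ such that
$$
M^{-1}(2r_i)^{\alpha+\psi(2r_i)}\le\mu(B(x_i,r_i))\le\mu(\overline B(x_i,r_i))\le M(2r_i)^{\alpha-\psi(2r_i)}.
$$
For $t\ge1$, put
$$
\tilde E_t=\{x:\ \|x-x_i\|<r_i^t\text{ for infinitely many }i\in J\}\subseteq[0,1]^d,\qquad E_t=\mathbb Z^d+\tilde E_t.
$$
Both sets are $G_\delta$, since both are limsup sets of open balls. For $E_t$ the balls are $B(p+x_i,r_i^t)$ with $(i,p)\in J\times\mathbb Z^d$, because only finitely many $p$ are relevant to a given point.

The main theorem of [D2] is the following.

**Theorem A** (Durand [D2, Theorem 2]). *Assume (i)–(iv) with $h=h_{\beta,\varphi}$. For some $M\ge1$:*

1. *$\tilde E_1\in\mathrm G^{h_{\beta,\varphi}}(\Omega)$ and $E_1\in\mathrm G^{h_{\beta,\varphi}}(\mathbb R^d)$;*
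2. *$\tilde E_t\in\mathrm G^{h_{\beta/t,\,2\varphi+\chi}}(\Omega)$ and $E_t\in\mathrm G^{h_{\beta/t,\,2\varphi+\chi}}(\mathbb R^d)$ for all $t\ge1$ and $\chi\in\Phi$.*

### 1.2. Previous work

Large intersection classes are due to Falconer [F]. The classes $\mathrm G^f(V)$, and the theorem for $m=\mathcal L$, are in [D1]. Barral and Seuret introduced heterogeneous ubiquity and proved $\dim\tilde E_t\ge\beta/t$ [BS1]. They also obtained large intersection results under digit frequency constraints [BS2].

Durand's proof of Theorem A first establishes a criterion for membership in $\mathrm G^{h_{\beta,\varphi}}$ in terms of countable intersections of similar copies. For $t>1$, it then uses Besicovitch's covering theorem to build a Cantor set and a measure inside each such intersection, and estimates the measure in three ranges of scales. It also relies on several results of [D1].

Later work simplified mass transference arguments, which go back to Beresnevich and Velani [BV], by using Hausdorff content.

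- Eriksson-Bique [EB] proved a content bound for limsup sets in complete metric spaces. He deduced a principle transferring content bounds from one gauge to another.
- He [H1] gave a unified treatment of mass transference and large intersection. He showed that it suffices to bound content from below by a multiple of the ambient volume.
- For singular measures, Daviaud [Da] proved dimension bounds using an "essential" content. He [H2] proved a dimensional principle, with large intersection, for quasi-self-conformal measures.

The results in the last item concern exponents rather than the prescribed gauges of Theorem A. The general principles of [EB, H1], supplied with Lemmas 2 and 3 below, offer another route to results of the present type. That route rests on the proofs of those principles. It also gives content bounds up to a constant, which must then be upgraded to the equality defining $\mathrm G^f$. Here Lemma 4 and a nested sequence of balls take the place of the general principles, and the equality comes out directly.

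### 1.3. What is new

The main contribution is the proof in Section 2. It treats $t=1$ and $t>1$ together and constructs no Cantor set and no measure. It uses no Besicovitch or Vitali covering theorem, no Frostman lemma, no density theorem, and no property of the classes $\mathrm G^f$ beyond their definition. It also gives a stronger statement, which to my knowledge has not been recorded.

**Theorem B.** *Assume (i)–(iv) with an arbitrary gauge $h$, and take $M=3^dc^{3\alpha+3}$. Let $t\ge1$, and let $g$ be a gauge with*
$$
\liminf_{r\to0}\frac{g(r^t)}{h(r)}>0. \tag{1}
$$
*Then $\mathcal M^g_\infty(E_t\cap U)=\mathcal M^g_\infty(U)$ for every open $U\subseteq\mathbb R^d$. The same holds for $\tilde E_t$ and every open $U\subseteq\Omega$.*

In particular, $E_t\in\mathrm G^f(\mathbb R^d)$ for $f(r)=h(r^{1/t})$, and the defining equality holds even for $g=f$. Section 3 shows that (1) cannot be weakened, whatever $h$ is.

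*Theorem B implies Theorem A.* Let $f$ be the gauge in either part of Theorem A, with $t=1$ in the first part. Then $f(r^t)\ge h_{\beta,\varphi}(r)$ for small $r$. This is trivial in the first part. In the second, with $s=r^t\le r$,
$$
f(s)=r^\beta s^{-2\varphi(s)-\chi(s)}\ge r^\beta s^{-\varphi(s)}\ge r^\beta r^{-\varphi(r)}.
$$
Hence every $g\prec f$ satisfies (1). ∎

**Sources of the ideas.** Lemma 1 is standard net measure reasoning, as in [F, D1]. Lemma 2 is a routine comparison of balls and cubes, as in [D2]. Lemma 3 uses the rescaling of $m$ from [BS1, D2] and is a gauge analogue of Daviaud's essential content estimate. The use of volume as the lower bound follows [H1], and a nested-ball argument appears in [EB]. The selection of maximal cubes in Lemma 4 is the Calderón–Zygmund stopping time. Everything we use is proved below.

## 2. Proof of Theorem B

Unless a measure is named, "almost all" refers to Lebesgue measure.

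The values of $g$ on $[\varepsilon_g,\infty)$ play no role in the theorem. We replace them by the constant $g(\varepsilon_g-)$, keeping the original cutoff $\varepsilon_g$ in $\mathcal M^g_\infty$. We do the same for $h$. Then, for $f=g$ and $f=h$,
$$
f(s)\le f(r)\le(r/s)^df(s)\qquad(0<s\le r). \tag{2}
$$
By (1) and (2), there is a constant $K$ such that
$$
h(r)\le Kg(r^t)\le Kg(r)\qquad(0<r\le1). \tag{3}
$$

### 2.1. It suffices to cover almost everything

**Lemma 1.** *Let $\mathcal C$ be a family of cubes of diameter less than $\varepsilon_g$.*

*(a) If $\mathcal C$ covers almost all of a cube $Q$, then $\sum_{P\in\mathcal C,\ P\cap Q\ne\emptyset}g(|P|)\ge g(|Q|)$.*

*(b) If $\mathcal C$ covers almost all of an open set $U$, then $\sum_{P\in\mathcal C}g(|P|)\ge\mathcal M^g_\infty(U)$.*

*Proof.* (a) This is clear if some $P\in\mathcal C$ contains $Q$. Otherwise the members meeting $Q$ lie in $Q$, and their volumes add up to at least $|Q|^d$. By (2), each of them satisfies $g(|P|)\ge g(|Q|)\,|P|^d/|Q|^d$. Sum these inequalities.

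(b) Partition $U$ into cubes $Q$ of diameter less than $\varepsilon_g$. If $Q$ lies in no member of $\mathcal C$, then all members meeting $Q$ lie in $Q$; replace them by $Q$. Doing this for every such $Q$ gives a cover of all of $U$. By (a), the sum has not increased. ∎

### 2.2. What the hypotheses give

**Lemma 2.** $m(\Omega\setminus\tilde E_1)=0$.

*Proof.* Put $L(r)=r^{-\psi(r)}$. Since $\psi\in\Psi$, for small $0<s\le r$ we have
$$
L(r)\le L(s)\le s^{-\psi(r)}\le(r/s)L(r).
$$
Let $x\in\Omega$ be a point at which (i) and (iii) hold. It suffices to show that $i\in J$ whenever $\|x-x_i\|\le r_i/2$ and $r_i$ is small enough.

Choose $s=c^{-j}$ with $s\le r_i/2<cs$. Then $s\le2r_i\le c^3s$ and
$$
\lambda_j(x)\subseteq B(x_i,r_i)\subseteq\overline B(x_i,r_i)\subseteq3\lambda_{j-3}(x)\subseteq\Omega.
$$
By (iii),
$$
\mu(B(x_i,r_i))\ge s^\alpha/L(s)\ge c^{-3\alpha-3}(2r_i)^\alpha/L(2r_i),
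$$
$$
\mu(\overline B(x_i,r_i))\le3^d(c^3s)^\alpha L(c^3s)\le3^dc^{3\alpha}(2r_i)^\alpha L(2r_i).
$$
Thus $i\in J$. ∎

**Lemma 3.** *There is $\delta>0$ with the following property. If $\lambda\subseteq[0,1)^d$ is a cube and $\mathcal R$ is a family of subcubes of $\lambda$ covering $\tilde E_1\cap\operatorname{int}\lambda$, then*
$$
\sum_{R\in\mathcal R}h(|R|)\ge\delta|\lambda|^d.
$$

*Proof.* We have $m(\Omega)>0$, because $m$ has full support. So by (ii) there is an integer $n\ge1$ for which the Borel set
$$
S=\{x\in\Omega:\ m(\lambda_j(x))\le n\,h(c^{-j})\text{ for all }j\ge0\}
$$
has $m(S)>0$. Every cube $Q$ satisfies $m(S\cap Q)\le n\,h(|Q|)$.

By Lemma 2, $\mathcal R$ covers $m$-almost all of $\operatorname{int}\lambda$. By (iv), the cubes $\omega_\lambda(R)$, $R\in\mathcal R$, cover $m$-almost all of $\Omega$. Hence, using (2),
$$
m(S)\le n\sum_{R\in\mathcal R}h\big(|R|/|\lambda|\big)\le n|\lambda|^{-d}\sum_{R\in\mathcal R}h(|R|).
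$$
Take $\delta=m(S)/n$. ∎

The measures $m$ and $\mu$ will not be used again.

### 2.3. The key step

Fix a family $\mathcal C$ of cubes of diameter less than $\varepsilon_g$ with $\sum_{P\in\mathcal C}g(|P|)<\infty$. Let
$$
Z=\mathbb R^d\setminus\bigcup_{P\in\mathcal C}P
$$
be the uncovered set, and write $B_i=B(x_i,r_i^t)$.

**Lemma 4.** *Let $O\subseteq\Omega$ be open, with $\mathcal L(Z\cap O)>0$. Then infinitely many $i\in J$ satisfy $\overline{B_i}\subseteq O$ and $\mathcal L(Z\cap B_i)>0$.*

*Proof.* Suppose that only finitely many do. For a cube $R$, put
$$
w(R)=\sum_{P\in\mathcal C,\ P\subseteq R}g(|P|).
$$
Call $R$ *heavy* if $h(|R|)\le c^{2d}K\,w(R)$. By (3), every member of $\mathcal C$ is heavy.

Let $\lambda\subseteq O$ be a cube that meets $Z$. No member of $\mathcal C$ contains $\lambda$, so every member that meets $\lambda$ lies in $\lambda$.

*Claim: each $x\in\tilde E_1\cap\operatorname{int}\lambda$ lies in the triple of a heavy subcube of $\lambda$.*

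Take $i\in J$ with $\|x-x_i\|<r_i$ and $r_i$ small. Let $Q\subseteq R$ be the cubes containing $x_i$ with
$$
r_i^t/c\le|Q|<r_i^t,\qquad r_i\le|R|<cr_i.
$$
Then $Q\subseteq B_i$ and $x\in3R$. Since $r_i$ can be taken arbitrarily small, we may assume that $R\subseteq\lambda$, that $\overline{B_i}\subseteq O$, and, by our supposition, that $\mathcal L(Z\cap B_i)=0$. In particular, $\mathcal C$ covers almost all of $Q$.

If $R$ lies in some $P\in\mathcal C$, then $P$ is a heavy subcube of $\lambda$ and $x\in3P$. Otherwise every member of $\mathcal C$ meeting $Q$ lies in $R$, so $g(|Q|)\le w(R)$ by Lemma 1(a). By (2) and (3),
$$
h(|R|)\le c^dh(r_i)\le c^dKg(r_i^t)\le c^{2d}Kg(|Q|)\le c^{2d}K\,w(R).
$$
So $R$ is heavy, and the claim follows.

The maximal heavy subcubes $R_1,R_2,\dots$ of $\lambda$ are disjoint. By the claim, the sets $3R_k\cap\lambda$ cover $\tilde E_1\cap\operatorname{int}\lambda$. Each of these sets is a union of at most $3^d$ subcubes of $\lambda$ of diameter $|R_k|$. With $C=3^dc^{2d}K$, Lemma 3 gives
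$$
\delta|\lambda|^d\le3^d\sum_kh(|R_k|)\le C\sum_kw(R_k)\le C\,w(\lambda). \tag{4}
$$

Let $O_j$ be the union of the cubes of generation $j$ contained in $O$. Summing (4) over those that meet $Z$, we get
$$
\delta\,\mathcal L(Z\cap O_j)\le C\sum_{P\in\mathcal C,\ |P|\le c^{-j}}g(|P|).
$$
As $j\to\infty$, the sets $O_j$ increase to $O$, while the right side tends to $0$ because the full series converges. Hence $\mathcal L(Z\cap O)=0$, a contradiction. ∎

### 2.4. Conclusion

Let $U\subseteq\Omega$ be open, and suppose that the family $\mathcal C$ of §2.3 covers $\tilde E_t\cap U$. We show that $\mathcal C$ covers almost all of $U$.

Suppose instead that $\mathcal L(Z\cap U)>0$. List $\mathcal C$ as $P_1,P_2,\dots$, adding empty sets if it is finite, and put $O_0=U$. Assume that an open set $O_{n-1}\subseteq\Omega$ with $\mathcal L(Z\cap O_{n-1})>0$ has been chosen. The set $Z\cap\overline{P_n}\subseteq\partial P_n$ is null, so Lemma 4 applies to $O_{n-1}\setminus\overline{P_n}$. It gives an index $i_n\in J$, different from the previous ones, such that $O_n=B_{i_n}$ satisfies
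$$
\overline{O_n}\subseteq O_{n-1}\setminus\overline{P_n},\qquad\mathcal L(Z\cap O_n)>0.
$$
The nested compact balls $\overline{O_n}$, $n\ge1$, have a common point. It lies in $U$ and in every $B_{i_n}$, hence in $\tilde E_t\cap U$. But it lies in no $P_n$, which is a contradiction.

Now let $U\subseteq\mathbb R^d$ be open, and suppose that $\mathcal C$ covers $E_t\cap U$. Integer translations preserve cubes. So, by what we have just proved, $\mathcal C$ covers almost all of $U\cap(p+\Omega)$ for each $p\in\mathbb Z^d$. It therefore covers almost all of $U$.

In both cases, Lemma 1(b) gives $\sum_{P\in\mathcal C}g(|P|)\ge\mathcal M^g_\infty(U)$. Covers with infinite sum satisfy this trivially. Taking the infimum gives $\mathcal M^g_\infty(E_t\cap U)\ge\mathcal M^g_\infty(U)$, and likewise for $\tilde E_t$ when $U\subseteq\Omega$. The reverse inequalities hold by inclusion. This proves Theorem B, and with it Theorem A. ∎

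## 3. Complements

Nothing in this section is needed for the proof above.

### 3.1. Other grids and Hausdorff measure

Keep the hypotheses of Theorem B. Let $A_1,A_2,\dots$ be arbitrary sets of positive diameter that cover $E_t\cap U$, with $\sum g(|A_n|)<\infty$. Then $|A_n|\to0$ and, by (2), $\sum|A_n|^d<\infty$.

For large $N$, cover each $A_n$ with $n>N$ by $2^d$ cubes of diameter in $(|A_n|,c|A_n|]$. By §2.4, these cubes cover almost all of the open set $U\setminus\bigcup_{n\le N}\overline{A_n}$. Their total volume tends to $0$ as $N\to\infty$. Hence *the closures $\overline{A_n}$ cover almost all of $U$.* This has two consequences.

First, Lemma 1(b) holds in any base. So Theorem B remains true when $\mathcal M^g_\infty$ is defined in a base different from the one in (ii)–(iv).

Second, if all $|A_n|<\varepsilon$, then
$$
\sum g(|A_n|)\ge g(\varepsilon)\varepsilon^{-d}\sum|A_n|^d\ge g(\varepsilon)\varepsilon^{-d}\mathcal L(U).
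$$
Singletons in a cover can be enlarged at arbitrarily small total cost. Thus, if $g$ satisfies (1) and $g(r)/r^d\to\infty$, the set $E_t\cap U$ has infinite Hausdorff $g$-measure for every nonempty open $U$.

### 3.2. Condition (1) is optimal

**Proposition 5.** *Let $g,h$ be gauges and let $t\ge1$, with $\liminf_{r\to0}g(r^t)/h(r)=0$. There is a system satisfying (i)–(iv) for which $\mathcal M^g_\infty(E_t)=0$.*

By Lemma 1(a), $\mathcal M^g_\infty(U)>0$ for every nonempty open $U$. So the conclusion of Theorem B fails for this system.

*Proof.* Normalize $g$ and $h$ so that (2) holds. Take $\mu=\mathcal L|_{[0,1]^d}$, $\alpha=d$ and $\psi=0$. Then (iii) is automatic.

*The measure.* Let $N_j$ be the least power of $c^d$ that is at least $h(1)/h(c^{-j})$. Then $N_0=1$ and, by (2), $N_j/N_{j-1}\in\{1,c^d\}$. Choose independent digits $\xi_j$, uniform on $\{0,\dots,c-1\}^d$ if $N_j>N_{j-1}$ and zero otherwise. For each $j$, the law $\nu$ of $\sum_{l\ge1}\xi_lc^{-l}$ is carried by $N_j$ cubes of generation $j$, each of mass $1/N_j$.

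Enumerate as $T_1,T_2,\dots$ the group of maps $x\mapsto c^ax+v$ with $a\in\mathbb Z$ and $v\in\mathbb Z[1/c]^d$. Put $\nu_k=\nu\circ T_k^{-1}$. Each $T_k$ takes all sufficiently small cubes to cubes, shifting the generation by a fixed amount. So there is $C_k\ge1$ such that, for every $j\ge0$, the measure $\nu_k$ is carried by at most $C_k/h(c^{-j})$ cubes of generation $j$, each of mass at most $C_kh(c^{-j})$.

Let $m$ be the restriction to $[0,1)^d$ of $\sum_k2^{-k}C_k^{-1}\nu_k$. Then $m(\lambda)\le h(|\lambda|)$ for every cube, which gives (ii). The null sets of the unrestricted sum are invariant under the group, and the group contains every $\omega_\lambda$. Hence (iv) holds and $m$ has support $[0,1]^d$.

*The balls.* By (2) and the hypothesis, $\liminf_jg(c^{-tj})/h(c^{-j})=0$. Choose $j_1<j_2<\cdots$ with
$$
(C_1+\dots+C_n)\,\frac{g(c^{-tj_n})}{h(c^{-j_n})}\le2^{-n}.
$$
For each $n$, take the subcubes of $[0,1)^d$ of generation $j_n$ that have positive mass for one of $\nu_1,\dots,\nu_n$. Their centres, each with radius $c^{-j_n}$, form the family $(x_i,r_i)$.

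For $\nu_k$-almost every $x\in[0,1)^d$, the cube $\lambda_{j_n}(x)$ is taken for all $n\ge k$. This gives (i). Finally, $\sum_ig(r_i^t)\le1$. Each $B(x_i,r_i^t)$ with $r_i$ small is covered by $3^d$ cubes of diameter in $[r_i^t,cr_i^t)$. Discarding finitely many balls therefore leaves covers of $\tilde E_t$ with arbitrarily small sum. So $\mathcal M^g_\infty(\tilde E_t)=0$, and $\mathcal M^g_\infty(E_t)=0$ by countable subadditivity. ∎

## References

[BS1] J. Barral and S. Seuret, *Heterogeneous ubiquitous systems in $\mathbb R^d$ and Hausdorff dimension*, Bull. Braz. Math. Soc. 38 (2007); arXiv:math/0503419.

[BS2] J. Barral and S. Seuret, *Ubiquity and large intersections properties under digit frequencies constraints*, Math. Proc. Cambridge Philos. Soc. 145 (2008).

[BV] V. Beresnevich and S. Velani, *A mass transference principle and the Duffin–Schaeffer conjecture for Hausdorff measures*, Ann. of Math. 164 (2006), 971–992.

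[Da] É. Daviaud, *An heterogeneous ubiquity theorem, application to self-similar measures with overlaps*, arXiv:2204.01302.

[D1] A. Durand, *Sets with large intersection and ubiquity*, Math. Proc. Cambridge Philos. Soc. 144 (2008).

[D2] A. Durand, *Ubiquitous systems and metric number theory*, Adv. Math. 218 (2008); arXiv:0709.3595.

[EB] S. Eriksson-Bique, *A new Hausdorff content bound for limsup sets*, arXiv:2201.13412.

[F] K. J. Falconer, *Sets with large intersection properties*, J. London Math. Soc. (2) 49 (1994), 267–280.

[H1] Y. He, *A unified approach to mass transference principle and large intersection property*, arXiv:2402.00513.

[H2] Y. He, *A dimensional mass transference principle from balls to open sets and applications to dynamical Diophantine approximation*, arXiv:2508.03359.
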